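\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pf}{\noindent {\it Proof:} }
\newcommand{\bbox}{\hfill $\Box$}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{{\bf\Large An optimal Berry-Esseen bound for the general multinomial occupancy model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{MSC 2020 subject classifications: Primary 60F05, 60C05}
\footnotetext{Key words and phrases: urn models, local limit theorem, Brascamp-Lieb inequality}

\begin{abstract}
Let $n$ balls be thrown independently into finitely or countably many urns with arbitrary probabilities. We show that the standardized number $W$ of urns holding exactly $d$ balls satisfies
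$$\frac{3}{32(1+\sigma)} \le \sup_{z \in \mathbb{R}}|P(W \le z)-P(Z \le z)| \le \frac{C}{1+\sigma},$$
where $\sigma^2>0$ is the variance of the count, $Z$ is standard normal, and $C$ is an absolute constant, free of $n$, $d$ and the urn probabilities. The upper bound holds, with an exponentially decaying non-uniform factor, for every sum of uniformly bounded functions of the urn occupancies. For $d \ge 2$ we also obtain a local limit theorem with error $C/\sigma^2$ and a total variation bound $C/\sigma$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper determines, up to absolute constants, the error in the normal approximation to the number of urns of occupancy $d$ in the multinomial occupancy model. Nothing is assumed about the number of balls, the value of $d$, or the urn probabilities. The proof compares the count, one urn at a time, with a linear statistic plus Gaussian noise. The resulting Fourier integral is then estimated by the Brascamp-Lieb inequality.

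Let $\theta=(\theta_j)$ be a finite or infinite sequence of positive numbers with sum one. Each of $n \ge 1$ balls independently lands in urn $j$ with probability $\theta_j$, and $M_n(j)$ denotes the number of balls in that urn. The statistic of primary interest is
$$Y_n^{(d)}=\sum_j {\bf 1}(M_n(j)=d),$$
where for $d=0$ we take the number of urns to be finite. For $m$ equally likely urns and $d \ge 2$, \citet{BG13} proved that the Kolmogorov distance between the standardized count and the normal is at most
\begin{equation}\label{BG}
C_d\,\frac{1+(n/m)^3}{\sigma},
\end{equation}
where $\sigma^2$ is the variance and $C_d$ depends on $d$. They raised the extension to unequal probabilities as a further problem. Our main result makes this extension, and removes both the factor $1+(n/m)^3$ and the dependence on $d$.

\begin{theorem}\label{thm:occ}
There is an absolute constant $C$ such that for all $n \ge 1$, $d \ge 0$ and $\theta$, if $Y_n^{(d)}$ has mean $\mu$ and variance $\sigma^2>0$, then $W=(Y_n^{(d)}-\mu)/\sigma$ satisfies
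\begin{equation}\label{main}
\frac{3}{32(1+\sigma)} \le \sup_{z \in \mathbb{R}}|P(W \le z)-P(Z \le z)| \le \frac{C}{1+\sigma}.
\end{equation}
\end{theorem}

The lower bound is the usual one for integer valued variables, as in \citet{Englund81}. The upper bound is a case of a theorem on sums of scores. Let $f_j:\{0,1,\ldots\} \to \mathbb{R}$ satisfy
\begin{equation}\label{osc}
\sup_k f_j(k)-\inf_k f_j(k) \le 1 \quad \mbox{for all $j$,}
\end{equation}
with $f_j(0)=0$ for all but finitely many $j$, and set
\begin{equation}\label{Y}
Y=\sum_j f_j(M_n(j)).
\end{equation}
Up to scaling, this class contains every finite linear combination of the counts $Y_n^{(d)}$. It also contains the number of occupied urns, and the number of urns $j$ whose occupancy exceeds a given capacity, which may depend on $j$.

\begin{theorem}\label{thm:scores}
There are absolute constants $C,c>0$ such that for all $n$, $\theta$ and scores as above, if $Y$ has mean $\mu$ and variance $\sigma^2>0$, then
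\begin{equation}\label{nonunif}
|P(Y \le y)-P(\mu+\sigma Z \le y)| \le \frac{C}{1+\sigma}\exp\left(-\frac{c|y-\mu|}{1+\sigma}\right) \quad \mbox{for all $y \in \mathbb{R}$.}
\end{equation}
\end{theorem}

For the counts with $d \ge 2$, the approximation extends to point probabilities and to arbitrary sets. Let $\phi$ be the standard normal density.

\begin{theorem}\label{thm:local}
There are absolute constants $C,c>0$ such that for all $n$, $\theta$ and $d \ge 2$, the mean $\mu$ and variance $\sigma^2$ of $Y=Y_n^{(d)}$ satisfy
\begin{equation}\label{meanvar}
c(1+\mu) \le 1+\sigma^2 \le C(1+\mu),
\end{equation}
and, whenever $\sigma>1$,
\begin{gather}
\left|P(Y=k)-\frac{1}{\sigma}\phi\left(\frac{k-\mu}{\sigma}\right)\right| \le \frac{C}{\sigma^2}\,e^{-c|k-\mu|/\sigma} \quad \mbox{for all $k \in \mathbb{Z}$,} \label{local}\\
\sum_{k \in \mathbb{Z}}\left|P(Y=k)-P\left(k-\tfrac12<\mu+\sigma Z \le k+\tfrac12\right)\right| \le \frac{C}{\sigma}. \label{tv}
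\end{gather}
\end{theorem}

By (\ref{main}) and (\ref{meanvar}), the quality of the approximation can be read off from the mean alone.

\begin{corollary}\label{cor:mean}
For $d \ge 2$ and $\sigma>0$, the Kolmogorov distance in (\ref{main}) lies between two positive absolute multiples of $(1+\mu)^{-1/2}$. In particular, along any sequence of triples $(n,d,\theta)$ with $d \ge 2$ and $\sigma>0$, the standardized count converges to the standard normal if and only if $\mu \to \infty$.
\end{corollary}

Section \ref{sec:discussion} shows that two natural strengthenings are false. The bounds (\ref{local}) and (\ref{tv}) fail for $d=1$, and for unbounded scores the Lyapunov ratio alone does not control the Kolmogorov distance.

The first ingredient of the proof is a replacement step in the manner of Lindeberg. After Poissonization, each score splits into a part linear in the occupancy and an orthogonal remainder. The linear parts add up to a sum of independent variables, one for each ball. Each remainder is exchanged for an independent normal variable with the same variance.

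The second ingredient controls the cost of these exchanges. An urn with a large expected occupancy and an oscillating score need not have a Fourier transform with Gaussian decay, so the customary pointwise bounds are not available. Parseval's identity does, however, give decay in mean square along one direction of the Fourier plane. These directions differ from urn to urn. With their natural weights they decompose the identity, which is exactly the hypothesis of the geometric Brascamp-Lieb inequality.

For empty urns, Berry-Esseen bounds go back to \citet{Englund81} in the uniform model and to \citet{QR82} for unequal probabilities, and \citet{Penrose09} treated $d=1$. \citet{HJ08} proved a local limit theorem for the number of occupied urns, with error $C/\sigma^2$ uniformly in $n$ and $\theta$. Theorem \ref{thm:local} is its counterpart for $d \ge 2$. \citet{Barbour09} obtained translated Poisson approximations to $Y_n^{(d)}$, $d \ge 1$, with errors $O(1/\sigma)$ in total variation and $O(1/\sigma^2)$ locally. There the constants depend on $d$, and $n$ must be so large that the urns with $n\theta_j \ge 4\log n$ carry at least half of the probability.

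Sums of scores were studied through bivariate characteristic functions by \citet{QR84}, and through Stein couplings by \citet{CRX21}. The most general Berry-Esseen bounds we know for them are those of \citet[Theorem 3.2]{MJM14} and \citet[Theorem 3.2]{Mir26}. These consist of a Lyapunov ratio plus terms depending only on $n$ and $\theta$, one of which has order $n^{-1/2}+\sum_j \theta_j^{3/2}$. For equally likely urns and fixed $d$ such bounds can already be used to reach the order $1/\sigma$, and we claim no priority for that case. In general, however, $\sum_j \theta_j^{3/2}$ may be far larger than $1/\sigma$, and for fixed $\theta$ it does not tend to zero.

We share with these Fourier analytic works the conditioning formula of \citet{Bartlett38} and the regression on the total number of balls; see also \citet[Remark 3.2]{HJ08}. Applying the Brascamp-Lieb inequality to products of characteristic functions goes back to \citet{Ball89}, and \citet{GV25} use it for limit theorems under linear constraints.

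Section \ref{sec:replace} constructs the comparison variable. Section \ref{sec:proofs} proves the three theorems with the help of Lemma \ref{lem:urn}, an estimate for a single urn whose proof is deferred to the Appendix. Section \ref{sec:discussion} contains examples. The letters $C$ and $c$ stand for positive absolute constants that may change from line to line, and $i=\sqrt{-1}$.

\section{Gaussian Replacement}
\label{sec:replace}

It suffices to treat finitely many urns. Indeed, subtracting constants we may assume $f_j(0)=0$ for all $j$, so that $|Y| \le n$. If there are infinitely many urns, merge those with index at least $m$ into one urn with score $f_m$. The new statistic is also bounded by $n$, and it differs from $Y$ with probability at most $n\sum_{j \ge m}\theta_j$. Its law, mean and variance therefore converge to those of $Y$ as $m \to \infty$, and each of our bounds passes to the limit. From now on the urns are $1,\ldots,m$.

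Let $\xi_1,\ldots,\xi_m$ be independent Poisson variables with means $\lambda_j=n\theta_j$, and put $\eta_j=\xi_j-\lambda_j$. Define
\begin{gather*}
a_j=Ef_j(\xi_j), \qquad b_j=\frac{E[f_j(\xi_j)\eta_j]}{\lambda_j}=E[f_j(\xi_j+1)-f_j(\xi_j)],\\
g_j(k)=f_j(k)-a_j-b_j(k-\lambda_j), \qquad v_j=Eg_j(\xi_j)^2.
\end{gather*}
Then $g_j(\xi_j)$ is orthogonal to $1$ and to $\eta_j$, and (\ref{osc}) gives
\begin{equation}\label{bv}
|b_j| \le 1 \quad \mbox{and} \quad v_j+\lambda_jb_j^2=\var f_j(\xi_j) \le 1/4.
\end{equation}
Next set $\bar b=\sum_j\theta_jb_j$ and $\beta_j=b_j-\bar b$, so that $|\beta_j| \le 2$ and $\sum_j\lambda_j\beta_j=0$, and let
$$\nu=\sum_j a_j, \qquad V=\sum_j v_j, \qquad \tau^2=V+\sum_j\lambda_j\beta_j^2, \qquad \rho^2=\tau^2+2.$$
Because the occupancies sum to $n$,
$$Y-\nu=\sum_j \big\{\beta_j(M_n(j)-\lambda_j)+g_j(M_n(j))\big\}.$$
With $Z$ independent of the occupancies, our comparison variable is given by
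$$Y^*-\nu=\sum_j\beta_j(M_n(j)-\lambda_j)+\sqrt{V}Z.$$
It has mean $\nu$ and variance $\tau^2$. For complex $\zeta$ write $\Psi(\zeta)=Ee^{\zeta(Y-\nu)}$ and
\begin{equation}\label{Psistar}
\Psi^*(\zeta)=Ee^{\zeta(Y^*-\nu)}=e^{V\zeta^2/2}\Big(\sum_j\theta_je^{\zeta\beta_j}\Big)^n.
\end{equation}
For complex $\omega$ and $\zeta$, the corresponding transforms for one urn are
$$\psi_j(\omega,\zeta)=Ee^{\omega\eta_j+\zeta g_j(\xi_j)} \quad \mbox{and} \quad \psi_j^*(\omega,\zeta)=e^{v_j\zeta^2/2}Ee^{\omega\eta_j}.$$
The occupancies have the law of $(\xi_j)$ given that $N=\sum_j\xi_j$ equals $n$. Since $\sum_j \eta_j=N-n$, Fourier inversion yields Bartlett's formula
\begin{equation}\label{bartlett}
\Psi(\zeta)=\frac{1}{2\pi P(N=n)}\int_{-\pi}^{\pi}\prod_j\psi_j(\zeta\beta_j+is,\zeta)\,ds,
\end{equation}
and the same formula holds for $\Psi^*$ with $\psi_j^*$ in place of $\psi_j$. By Stirling's formula, $P(N=n) \ge c/\sqrt{n}$.

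\section{Auxiliary Results and Proofs of the Theorems}
\label{sec:proofs}

We use the inequality of \citet{BL76} in the geometric form given by \citet{Ball89}.

\begin{theorem}\label{thm:BL}
Let $w_0,\ldots,w_m$ be unit vectors in $\mathbb{R}^2$ and $\kappa_0,\ldots,\kappa_m$ positive numbers such that $\sum_j\kappa_j\langle x,w_j\rangle^2=|x|^2$ for all $x \in \mathbb{R}^2$. Then for all nonnegative integrable functions $H_0,\ldots,H_m$ on $\mathbb{R}$,
$$\int_{\mathbb{R}^2}\prod_j H_j(\langle x,w_j\rangle)^{\kappa_j}\,dx \le \prod_j\Big(\int_{\mathbb{R}}H_j\Big)^{\kappa_j}.$$
\end{theorem}

Taking traces in the hypothesis shows that $\sum_j\kappa_j=2$. The functions to which Theorem \ref{thm:BL} will be applied come from the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:urn}
There is an absolute constant $\eps \in (0,1/8]$ with the following property. For each urn $j$ and each real $\gamma$ with $|\gamma| \le \min(1,\lambda_j^{-1/2})$, there is a measurable $F_j:\mathbb{R} \to [0,1]$ such that, for all $\omega=\gamma+iu$ with $|u| \le 4$ and all $\zeta=h+it$ with $0<|\zeta| \le \eps$,
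\begin{equation}\label{majorant}
|\psi_j^*(\omega,\zeta)|+\frac{\eps}{|\zeta|}\,|\psi_j(\omega,\zeta)-\psi_j^*(\omega,\zeta)| \le \exp\left(2\lambda_j\gamma^2+2v_jh^2-\frac{v_jt^2}{4}\right)F_j(u),
\end{equation}
and
\begin{equation}\label{Lq}
\int_{\mathbb{R}}F_j(u)^q\,du \le \frac{C}{\sqrt{q\lambda_j}} \quad \mbox{for all $q \ge 2$.}
\end{equation}
If $f_j$ is constant, then (\ref{Lq}) holds for all $q>0$.
\end{lemma}

Define the entire function
$$\Delta(\zeta)=\frac{\Psi(\zeta)-e^{\tau^2\zeta^2/2}}{\zeta},$$
and give urn $j$ the weight
$$\kappa_j=\theta_j+\frac{\lambda_j\beta_j^2}{\rho^2}.$$
All three theorems will follow from the next result.

\begin{proposition}\label{prop:main}
There is an absolute constant $\delta \in (0,1)$ for which the following hold, provided that
\begin{equation}\label{balanced}
\kappa_j \le 1/2 \quad \mbox{for every $j$ such that $f_j$ is not constant.}
\end{equation}
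\begin{enumerate}
\item For all real $h$ with $|h| \le \delta/\rho$,
\begin{equation}\label{key}
\int_{-\delta}^{\delta}e^{Vt^2/8}\,|\Delta(h+it)|\,dt \le \frac{C}{\rho}.
\end{equation}
\item The mean $\mu$ and standard deviation $\sigma$ of $Y$ satisfy $|\mu-\nu|+|\sigma-\tau| \le C$.
\item For all $y \in \mathbb{R}$,
$$|P(Y \le y)-P(\nu+\tau Z \le y)| \le \frac{C}{\rho}\,e^{-c|y-\nu|/\rho}.$$
\end{enumerate}
\end{proposition}

\pf Part 1: Take $\delta \le \eps/2$, fix $h$, and let $\zeta=h+it \ne 0$ with $|t| \le \delta$. The first argument of $\psi_j$ in (\ref{bartlett}) is $\gamma_j+iu_j$, where
$$\gamma_j=h\beta_j \quad \mbox{and} \quad u_j=s+t\beta_j.$$
We have $|\zeta| \le \eps$, $|u_j| \le \pi+2\delta \le 4$, $|\gamma_j| \le 1$ and
$$\sum_j(\lambda_j\gamma_j^2+v_jh^2)=h^2\tau^2 \le 1.$$
Hence Lemma \ref{lem:urn} applies to every urn, and the functions $F_j$ it supplies do not depend on $s$ or $t$.

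The polynomial $Q(x)=\prod_j(|\psi_j^*|+x|\psi_j-\psi_j^*|)$ has nonnegative coefficients, so $Q(1)-Q(0) \le Q(x)/x$ for $x \ge 1$. Choosing $x=\eps/|\zeta|$ and using (\ref{majorant}),
$$\Big|\prod_j\psi_j-\prod_j\psi_j^*\Big| \le Q(1)-Q(0) \le C|\zeta|\,e^{-Vt^2/4}\prod_jF_j(s+t\beta_j).$$
Since $e^{-t^2/4} \ge c$ for $|t| \le \delta$, formula (\ref{bartlett}) now gives
\begin{equation}\label{double}
\int_{-\delta}^{\delta}e^{Vt^2/8}\,\frac{|\Psi(\zeta)-\Psi^*(\zeta)|}{|\zeta|}\,dt \le C\sqrt{n}\iint_{\mathbb{R}^2}e^{-(V+2)t^2/8}\prod_jF_j(s+t\beta_j)\,ds\,dt.
\end{equation}

Change variables to $x=(\sqrt{n}\,s,\rho t)$, and put
$$\kappa_0=\frac{V+2}{\rho^2}, \qquad w_0=(0,1), \qquad w_j=\frac{1}{\sqrt{\kappa_j}}\left(\sqrt{\theta_j},\frac{\sqrt{\lambda_j}\,\beta_j}{\rho}\right) \quad \mbox{for $j \ge 1$.}$$
The $w_j$ are unit vectors, and $\sqrt{\kappa_j}\langle x,w_j\rangle=\sqrt{\lambda_j}(s+t\beta_j)$ for $j \ge 1$. As $\sum_j\lambda_j\beta_j=0$,
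$$\sum_{j=0}^m\kappa_j\langle x,w_j\rangle^2=(V+2)t^2+\sum_{j=1}^m\lambda_j(s+t\beta_j)^2=ns^2+\rho^2t^2=|x|^2.$$
The integrand on the right of (\ref{double}) equals $\prod_{j=0}^mH_j(\langle x,w_j\rangle)^{\kappa_j}$, where
$$H_0(y)=e^{-y^2/8} \quad \mbox{and} \quad H_j(y)=F_j\Big(y\sqrt{\kappa_j/\lambda_j}\Big)^{1/\kappa_j} \quad \mbox{for $j \ge 1$.}$$
By (\ref{balanced}) we may apply (\ref{Lq}) with $q=1/\kappa_j$, and so $\int H_j \le C$ for every $j$. The weights sum to two and $ds\,dt=dx/(\sqrt{n}\rho)$. Theorem \ref{thm:BL} therefore bounds (\ref{double}) by $C/\rho$.

It remains to compare $\Psi^*$ with the normal transform. Let $B=\sum_j\theta_j\beta_j^2$, so that $B \le 1$ and $V+nB=\tau^2$. Since $\sum_j\theta_j\beta_j=0$ and $|\beta_j| \le 2$,
$$\sum_j\theta_je^{\zeta\beta_j}=1+B\zeta^2/2+O(B|\zeta|^3).$$
For $\delta$ small enough, (\ref{Psistar}) then gives $\Psi^*(\zeta)=\exp(\tau^2\zeta^2/2+O(\tau^2|\zeta|^3))$, with the error term at most $\tau^2|\zeta|^2/4$ in modulus. Using $h^2\tau^2 \le 1$,
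$$\frac{|\Psi^*(\zeta)-e^{\tau^2\zeta^2/2}|}{|\zeta|} \le C\tau^2|\zeta|^2e^{-\tau^2t^2/4} \le C(1+\tau^2t^2)e^{-\tau^2t^2/4}.$$
As $V \le \tau^2$, the integral of the last expression against $e^{Vt^2/8}$ over $[-\delta,\delta]$ is at most $C/\rho$. This proves (\ref{key}).

\medskip
Part 2: Let $r=\delta/\rho$. By (\ref{key}), the area integral of $|\Delta|$ over the disc $|\zeta| \le r$ is at most $Cr^2$. The mean value property then gives $|\Delta(\zeta)| \le C$ for $|\zeta| \le r/2$, and Cauchy's estimate gives $|\Delta'(0)| \le C\rho$. Now
$$\Delta(0)=\mu-\nu \quad \mbox{and} \quad 2\Delta'(0)=\sigma^2+(\mu-\nu)^2-\tau^2.$$
Thus $|\mu-\nu| \le C$ and $|\sigma^2-\tau^2| \le C\rho$, and the latter implies $|\sigma-\tau| \le C$. We also record that
\begin{equation}\label{expmom}
\Psi(h)=e^{\tau^2h^2/2}+h\Delta(h) \le C \quad \mbox{for $h=\pm r/2$.}
\end{equation}

\medskip
Part 3: We use Esseen's smoothing argument with an exponential weight. For $h=\pm r/2$ let
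$$D(x)=e^{hx}\big(P(Y-\nu>x)-P(\tau Z>x)\big) \quad \mbox{and} \quad S=\sup_x|D(x)|.$$
It suffices to prove $S \le C/\rho$ for both signs of $h$. Markov's inequality and (\ref{expmom}), applied to the upper tails if $h>0$ and to the lower tails if $h<0$, give $S \le C$. So we may assume $\tau \ge 1$.

The function $D$ is integrable, and Fubini's theorem gives $\int D(x)e^{itx}dx=\Delta(h+it)$. Let $K$ be the Fej\'er probability density whose Fourier transform is supported in $[-\delta,\delta]$, and choose the absolute constant $A$ so that $\int_{-A}^AK=3/4$. Fourier inversion and (\ref{key}) show that $|D*K| \le C/\rho$ everywhere. For $x \le y \le x+2A$,
$$D(y)-D(x) \le e^{hy}P(x<\tau Z \le y)+|e^{h(y-x)}-1|\,|D(x)| \le C/\rho.$$
Consequently, for every $x$,
$$(D*K)(x-A) \ge \tfrac34D(x)-\tfrac14S-C/\rho \quad \mbox{and} \quad (D*K)(x+A) \le \tfrac34D(x)+\tfrac14S+C/\rho.$$
Hence $\frac34S \le \frac14S+C/\rho$, as required. \bbox

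\medskip
We will need one elementary fact about normal laws. Suppose that
\begin{equation}\label{close}
|\mu-\nu|+|\sigma-\tau| \le C.
\end{equation}
Then the distribution functions of $\mu+\sigma Z$ and $\nu+\tau Z$ differ by at most a quantity of the form on the right of (\ref{nonunif}). For large $\sigma$ this follows by differentiating in the two parameters, and for bounded $\sigma$ from the normal tail bound. For large $\sigma$, the same differentiation bounds the difference of the densities by a quantity of the form on the right of (\ref{local}).

\subsection*{Proof of Theorem \ref{thm:scores}}

Order the urns so that $\theta_1 \ge \theta_2 \ge \cdots$, and form $Y'$ by replacing the scores of the first eight urns (of all urns, if $m \le 8$) by zero. As $|f_j| \le 1$, we have $|Y-Y'| \le 8$. Let the quantities of Section \ref{sec:replace} refer to $Y'$.

If urn $j$ still has a nonconstant score, then $j>8$ and $\theta_j \le 1/8$. Each $l \le 8$ has $\beta_l=-\bar b$ and $\lambda_l \ge \lambda_j$, so $8\lambda_j\bar b^2 \le \tau^2$. By (\ref{bv}),
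$$\lambda_j\beta_j^2 \le 2\lambda_jb_j^2+2\lambda_j\bar b^2 \le \frac12+\frac{\tau^2}{4}=\frac{\rho^2}{4}.$$
Thus $\kappa_j \le 3/8$, and Proposition \ref{prop:main} applies to $Y'$.

The means of $Y$ and $Y'$ differ by at most 8, as do their standard deviations. Part 2 therefore gives (\ref{close}), and in particular $c(1+\sigma) \le \rho \le C(1+\sigma)$. Since
$$P(Y' \le y-8) \le P(Y \le y) \le P(Y' \le y+8),$$
the theorem follows from Part 3 and the fact following (\ref{close}), applied with $\nu \pm 8$ in place of $\nu$. \bbox

\subsection*{Proof of Theorem \ref{thm:occ}}

The upper bound is Theorem \ref{thm:scores} with $f_j(k)={\bf 1}(k=d)$. For the lower bound, Chebyshev's inequality shows that any integer valued variable with standard deviation $\sigma$ puts mass at least $3/4$ on some set of at most $4\sigma+1$ integers. It thus has an atom of size at least $3/(16(1+\sigma))$. Its Kolmogorov distance from a continuous law is at least half of this. \bbox

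\subsection*{Proof of Theorem \ref{thm:local}}

Let $Y'$ count the urns of occupancy $d$ among those with $\theta_j \le 1/400$, so that $0 \le Y-Y' \le 400$. Split each of the other urns into 400 equally likely urns with score zero. This leaves the law of $Y'$ unchanged and makes all urn probabilities at most $1/400$. Let the quantities of Section \ref{sec:replace} refer to $Y'$ in this model. Then $a_j=P(\xi_j=d)$ if $f_j(k)={\bf 1}(k=d)$, and $a_j=0$ if $f_j=0$.

\subsubsection*{The variance}

For each urn with nonzero score there is a set $I_j$ of three consecutive nonnegative integers, having $d$ as an endpoint, such that
\begin{equation}\label{triple}
P(\xi_j=k) \ge a_j/8 \quad \mbox{for all $k \in I_j$.}
\end{equation}
Indeed, if $\lambda_j>d+2$ take $I_j=\{d,d+1,d+2\}$, on which the Poisson probabilities increase. Otherwise take $I_j=\{d-2,d-1,d\}$, and note that $d/\lambda_j \ge 1/2$ and $d(d-1)/\lambda_j^2 \ge 1/8$ because $d \ge 2$.

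The second difference of $f_j$ over $I_j$ equals one, and hence so does that of $g_j$. By the Cauchy-Schwarz inequality $\sum_{k \in I_j}g_j(k)^2 \ge 1/6$, so $v_j \ge a_j/48$. Also $v_j+\lambda_jb_j^2 \le a_j$, and $\sum_j\lambda_j\beta_j^2 \le \sum_j\lambda_jb_j^2$. Therefore
\begin{equation}\label{Vnu}
\nu/48 \le V \le \tau^2 \le \nu.
\end{equation}
Moreover $n\bar b^2 \le \sum_j\lambda_jb_j^2 \le \nu \le 48\tau^2$, whence
$$\lambda_j\beta_j^2 \le \frac12+2\theta_jn\bar b^2 \le \frac12+\frac{96}{400}\tau^2 \le \frac{\rho^2}{4}.$$
So (\ref{balanced}) holds. Part 2 of Proposition \ref{prop:main} and $|Y-Y'| \le 400$ give (\ref{close}), which together with (\ref{Vnu}) proves (\ref{meanvar}).

\subsubsection*{The local bound for $Y'$}

For any absolute constant $\sigma_0$, the case $1<\sigma \le \sigma_0$ of (\ref{local}) follows from Theorem \ref{thm:scores} at $y=k$ and $y=k-1$. We may thus assume that $\sigma$, and hence $\tau$, is large. With $h=\pm\delta/\rho$ and $\zeta=h+it$, Fourier inversion gives
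\begin{multline}\label{inversion}
2\pi e^{h(k-\nu)}\left|P(Y'=k)-\frac1\tau\phi\left(\frac{k-\nu}{\tau}\right)\right|\\
\le \int_{-\delta}^{\delta}|\zeta\Delta(\zeta)|\,dt+\int_{\delta<|t| \le \pi}|\Psi(\zeta)|\,dt+\int_{|t|>\delta}e^{\tau^2(h^2-t^2)/2}\,dt.
\end{multline}
By (\ref{Vnu}) we have $V \ge c\rho^2$, so $|\zeta| \le Ce^{Vt^2/8}/\rho$. By (\ref{key}) the first integral is then at most $C/\rho^2$. The third is at most $Ce^{-c\tau^2}$.

For the second, fix $\delta<|t| \le \pi$ and put $\chi_j(s)=Ee^{\zeta f_j(\xi_j)+is\xi_j}$. Conditioning on $N=n$ as in (\ref{bartlett}),
\begin{equation}\label{chi}
|\Psi(\zeta)| \le Ce^{|h|\nu}\sqrt{n}\int_{-\pi}^{\pi}\prod_j|\chi_j(s)|\,ds.
\end{equation}
For an urn with nonzero score, let $z_0,z_1,z_2$ be the successive values of $e^{itf_j(k)+isk}$ on $I_j$. Then $z_0z_2/z_1^2=e^{it}$ is bounded away from 1, so by compactness $|z_0+z_1+z_2| \le 3-c$. In the sum defining $\chi_j$, set aside weight $e^{-|h|}a_j/8$ from each point of $I_j$, as (\ref{triple}) permits. This yields
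\begin{equation}\label{chij}
|\chi_j(s)| \le Ee^{hf_j(\xi_j)}-ca_j \le \exp\big((2|h|-c)a_j\big),
\end{equation}
which is also true when $f_j=0$.

Partition the urns into three groups, each of total probability at least $1/4$. For a group $G$ let $N_G=\sum_{j \in G}\xi_j$ and $Y_G=\sum_{j \in G}f_j(\xi_j)$. The variable $N_G$ is Poisson with mean at least $n/4$. By Parseval's identity and the Cauchy-Schwarz inequality,
\begin{align*}
\int_{-\pi}^{\pi}\prod_{j \in G}|\chi_j(s)|^2\,ds&=2\pi\sum_l\big|E[e^{\zeta Y_G}{\bf 1}(N_G=l)]\big|^2\\
&\le 2\pi\max_lP(N_G=l)\,Ee^{2hY_G} \le \frac{Ce^{4|h|\nu}}{\sqrt{n}}.
\end{align*}
One of the groups has $\sum_{j \in G}a_j \ge \nu/3$. In (\ref{chi}), use (\ref{chij}) on that group, and the Cauchy-Schwarz inequality with the last display on the other two. For large $\tau$ the result is
$$|\Psi(\zeta)| \le Ce^{C|h|\nu-c\nu} \le Ce^{-c\tau^2}.$$
Thus (\ref{inversion}) is at most $C/\rho^2$ for both signs of $h$. By the fact following (\ref{close}), the bound (\ref{local}) holds with $P(Y'=k)$ in place of $P(Y=k)$.

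\subsubsection*{Return to $Y$}

Since $0 \le Y \le n/d$, we have $\sigma \le n/d$. So when $\sigma \ge 800$, every original urn with $\theta_j>1/400$ satisfies $d \le n\theta_j/2$, and Chernoff's bound gives
$$P(M_n(j)=d) \le e^{-n\theta_j/8} \le e^{-c\sigma}.$$
Hence $P(Y \ne Y') \le Ce^{-c\sigma}$. By the Cauchy-Schwarz inequality and Theorem \ref{thm:scores},
$$|P(Y=k)-P(Y'=k)| \le P(Y \ne Y')^{1/2}P(k \le Y \le k+400)^{1/2} \le Ce^{-c\sigma}e^{-c|k-\mu|/\sigma}.$$
This proves (\ref{local}). Finally, the normal density at $k$ differs from its integral over $[k-\frac12,k+\frac12]$ by at most a quantity of the form on the right of (\ref{local}). Summing over $k$ gives (\ref{tv}). \bbox

\section{Discussion}
\label{sec:discussion}

Consider first $m$ equally likely urns, with $d \ge 2$ fixed and
$$n=\lfloor m(\log m+(d-a)\log\log m)\rfloor, \quad a>0.$$
The mean is asymptotic to $(\log m)^a/d!$, and the bound (\ref{BG}) tends to zero only when $a>6$. Corollary \ref{cor:mean} shows that the Kolmogorov distance has exact order $(\log m)^{-a/2}$ for every $a>0$. The corollary also allows $d$ to grow. For example, if $n=md$ with $m,d \ge 2$, then $\mu$ has order $m/\sqrt{d}$, and the distance has exact order $\min(1,d^{1/4}m^{-1/2})$.

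Theorem \ref{thm:local} does not extend to $d=1$. Take $m=\lfloor n^{8/5}\rfloor$ equally likely urns. The probability that some urn holds three or more balls is at most $n^3/m^2 \to 0$, so $Y_n^{(1)}=n-2Y_n^{(2)}$ with probability tending to one. As $EY_n^{(2)} \to \infty$, Corollary \ref{cor:mean} shows that the largest atom of $Y_n^{(2)}$ tends to zero. The same then holds for $Y_n^{(1)}$, whose variance must therefore diverge. Yet $Y_n^{(1)}$ has the parity of $n$ with probability tending to one. So (\ref{tv}) fails, and with it (\ref{local}). Theorem \ref{thm:occ} is unaffected by this obstruction.

Lastly, one may ask whether (\ref{osc}) can be traded for third moments, as it can for independent summands. The natural quantity is the Lyapunov ratio
$$L=\frac{1}{\tau^3}\sum_jE|X_j|^3, \quad \mbox{where} \quad X_j=f_j(\xi_j)-a_j-\bar b\,\eta_j \quad \mbox{and} \quad \tau^2=\sum_jEX_j^2.$$
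This is the leading term in the bounds of \citet{MJM14} and \citet{Mir26}. It is not a bound by itself, even when all urn probabilities are small.

\begin{proposition}
For each integer $l \ge 1$ there is a sequence of models with $\max_j\theta_j \le 1/l$, and scores not subject to (\ref{osc}), such that $L \to 0$ while the Kolmogorov distance of $Y$ from every normal law is at least $c_lL^{1/3}$, where $c_l>0$ depends only on $l$.
\end{proposition}

\pf Let $q \to \infty$ through the integers and put $n=q^6$. Take $q^3$ light urns with $\lambda_j=1$ and $f_j(k)=k$. Let $l$ heavy urns share the remaining probability equally, and give them the score $f_j(k)=k \bmod q \in \{0,\ldots,q-1\}$. The constants implied below may depend on $l$.

The statistic $Y$ is within $lq$ of the number of balls in light urns, which is binomial with parameters $q^6$ and $q^{-3}$. Hence $\sigma \sim q^{3/2}$. Since $(Y-n)/q$ is an integer, the atom argument in the proof of Theorem \ref{thm:occ} bounds the Kolmogorov distance below by $3/(32(1+\sigma/q))$, which has order $q^{-1/2}$.

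On the other hand, each heavy urn has $|\lambda_jb_j| \le q\sqrt{n}=q^4$, and each light urn has $\lambda_jb_j=1$. So $\bar b=O(q^{-2})$. It follows that $E|X_j|^3=O(q^3)$ for heavy urns, while $X_j=(1-\bar b)\eta_j$ for light urns. Thus $\tau^2 \sim q^3$ and $L=O(q^{-3/2})$. \bbox

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:urn}}

We drop the index $j$, and write $g=g(\xi)$, $p(k)=P(\xi=k)$ and $\Lambda=\lambda\gamma^2+vh^2$. For $|\gamma| \le 1$ and $|u| \le 4$ we have $e^\gamma-1-\gamma \le \gamma^2$ and $e^\gamma(1-\cos u) \ge u^2/30$. Since $Ee^{\omega\eta}=\exp(\lambda(e^\omega-1-\omega))$, it follows that
\begin{equation}\label{star}
|\psi^*(\omega,\zeta)| \le \exp\left(\Lambda-\frac{\lambda u^2}{30}-\frac{vt^2}{2}\right).
\end{equation}
If $f$ is constant then $\psi=\psi^*$, and $F(u)=e^{-\lambda u^2/30}$ has all the required properties. The general case takes four steps.

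\medskip
{\it Step 1: Moments.} We claim that
\begin{equation}\label{tail}
P(|g| \ge 4+x) \le ve^{-x} \quad \mbox{for all $x \ge 0$.}
\end{equation}
By (\ref{osc}), $|g+b\eta| \le 1$, so the claim is trivial if $b=0$. Otherwise (\ref{bv}) gives $1/(\lambda|b|) \ge 4|b|$ and $|b| \le 1$. For integers $k \ge 0$ we then have
\begin{align*}
\frac{p(k+1)}{p(k)}&=\frac{\lambda}{k+1} \le \frac{1}{1+8|b|} \le e^{-|b|} &&\mbox{if } |b|(k-\lambda) \ge 2,\\
\frac{p(k-1)}{p(k)}&=\frac{k}{\lambda} \le 1-8|b| \le e^{-|b|} &&\mbox{if } |b|(\lambda-k) \ge 2.
\end{align*}
Move each $k \ge 0$ with $|b(k-\lambda)| \ge 3+x$ toward $\lambda$ by $\lceil x/|b|\rceil$ steps. This maps such points injectively into $\{k:|b(k-\lambda)| \ge 2\}$, and multiplies their probabilities by at least $e^x$. Hence
$$P(|g| \ge 4+x) \le P(|b\eta| \ge 3+x) \le e^{-x}P(|b\eta| \ge 2) \le e^{-x}P(|g| \ge 1) \le ve^{-x},$$
proving (\ref{tail}). Treating the events $|g| \le 4$ and $|g|>4$ separately, we find that $U=v+g^2e^{|g|/4}$ satisfies
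\begin{equation}\label{U}
EU \le Cv \quad \mbox{and} \quad EU^2 \le Cv.
\end{equation}

Next let $\ell=\max(1,\sqrt{\lambda})$ and $R=e^{|\eta|/\ell}$. The Poisson moment generating function, and the identity
$$E[\eta^2e^{x\eta}]=\big(\lambda e^x+\lambda^2(e^x-1)^2\big)Ee^{x\eta}$$
at $x=\pm2/\ell$, give
\begin{equation}\label{R}
ER^4 \le C \quad \mbox{and} \quad E[\eta^2R^2] \le C\lambda.
\end{equation}
Both $|b|$ and $|\gamma|$ are at most $1/\ell$. Therefore $|g| \le 1+|\eta|/\ell \le R$ and $e^{|g|} \le eR$, and
$$|e^{\omega\eta}| \le R, \qquad |e^{\omega\eta}-1| \le |\omega\eta|R, \qquad |e^{\omega\eta}-1-\omega\eta| \le |\omega\eta|^2R.$$

\medskip
{\it Step 2: A pointwise bound.} For $|\zeta| \le 1/8$, Taylor's theorem gives
$$e^{\zeta g}-e^{v\zeta^2/2}=\zeta g+\frac{\zeta^2}{2}(g^2-v)+T \quad \mbox{with} \quad |T| \le C|\zeta|^3U.$$
Multiplying by $e^{\omega\eta}$ and taking expectations produces $\psi-\psi^*$ on the left. We have $Eg=E[g\eta]=E[g^2-v]=0$. Also $E[U|\eta|R] \le C\sqrt{v\lambda}$, by (\ref{U}), (\ref{R}) and the Cauchy-Schwarz inequality. Hence
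\begin{align*}
|E[ge^{\omega\eta}]| &\le |\omega|^2E[|g|\eta^2R] \le C\lambda|\omega|^2,\\
|E[(g^2-v)e^{\omega\eta}]| &\le |\omega|E[U|\eta|R] \le C|\omega|\sqrt{v\lambda},\\
|E[Te^{\omega\eta}]| &\le C|\zeta|^3E[U(1+|\omega\eta|R)] \le C|\zeta|^3\big(v+|\omega|\sqrt{v\lambda}\big).
\end{align*}
As $2|\zeta||\omega|\sqrt{v\lambda} \le \lambda|\omega|^2+v|\zeta|^2$, we conclude that
\begin{equation}\label{pointwise}
|\psi-\psi^*| \le C|\zeta|(\lambda|\omega|^2+v|\zeta|^2)=C|\zeta|(\Lambda+\lambda u^2+vt^2).
\end{equation}

\medskip
{\it Step 3: A mean square bound.} The function $\zeta \mapsto (\psi-\psi^*)(\omega,\zeta)/\zeta$ is entire. Cauchy's formula on the unit circle gives, for $|\zeta| \le 1/8$,
\begin{equation}\label{G}
|(\psi-\psi^*)(\gamma+iu,\zeta)| \le |\zeta|G(u), \quad \mbox{where} \quad G(u)=\int_0^{2\pi}|(\psi-\psi^*)(\gamma+iu,e^{i\alpha})|\,d\alpha.
\end{equation}
For fixed $\alpha$ we can write $(\psi-\psi^*)(\gamma+iu,e^{i\alpha})=E[J(\xi)e^{iu\eta}]$, where the function $J$ does not depend on $u$ and $|J(\xi)| \le CR^2$. The modulus of this expression is bounded by $C$ and is $2\pi$-periodic in $u$. By Parseval's identity, the integral of its square over a period equals
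$$2\pi\sum_kp(k)^2|J(k)|^2 \le C\max_kp(k)\,ER^4 \le \frac{C}{\sqrt{\lambda}}.$$
Applying the Cauchy-Schwarz inequality in $\alpha$, we obtain
\begin{equation}\label{G2}
G \le C \quad \mbox{and} \quad \int_{-4}^4G(u)^2\,du \le \frac{C}{\sqrt{\lambda}}.
\end{equation}

\medskip
{\it Step 4: Construction of $F$.} Set $F(u)=0$ for $|u|>4$, and for $|u| \le 4$ let
$$F(u)=\begin{cases} e^{-\lambda u^2/60} & \mbox{if } \lambda u^2 \le 1,\\ e^{-\lambda u^2/30}+2\eps G(u) & \mbox{if } \lambda u^2>1.\end{cases}$$
If $\lambda u^2 \le 1$, the exponent in (\ref{star}) is at least $-1$. For $x \ge -1$ and $y \ge 0$ one has $e^x+y \le e^{x+3y}$. By (\ref{star}) and (\ref{pointwise}), the left side of (\ref{majorant}) is therefore at most
$$\exp\left(\Lambda-\frac{\lambda u^2}{30}-\frac{vt^2}{2}+C\eps(\Lambda+\lambda u^2+vt^2)\right).$$
This gives (\ref{majorant}) once $C\eps \le 1/60$. If $\lambda u^2>1$, then (\ref{majorant}) follows from (\ref{star}), (\ref{G}) and $e^{vt^2/4} \le 2$.

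Finally, by (\ref{G2}) we may take the absolute constant $\eps$ so small that $F(u) \le e^{-1/60}$ whenever $\lambda u^2>1$. Also by (\ref{G2}), $\int F^2 \le C/\sqrt{\lambda}$. Thus for $q \ge 2$,
$$\int_{\mathbb{R}}F(u)^q\,du \le \int_{\mathbb{R}}e^{-q\lambda u^2/60}\,du+e^{-(q-2)/60}\frac{C}{\sqrt{\lambda}} \le \frac{C}{\sqrt{q\lambda}},$$
which is (\ref{Lq}). \bbox

\end{document}
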